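\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hb}{\overline{\mathbb{H}}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hilb}[1]{^{[#1]}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
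\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf Integral cohomology of generalized Kummer varieties\\ in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kapfer and Menet determined the integral cohomology lattice of the generalized Kummer fourfold. We extend their description to $K_{p-1}(A)$ for every prime $p$: the lattice is generated by classes from the Hilbert scheme, Brian\c con varieties and Lagrangian projective spaces, glued along Reed--Muller codes. For arbitrary $n$, we find all degrees in which the restriction from $A\hilb n$ to $K_{n-1}(A)$ is surjective, and we give a finite complex of symmetric functions that computes the whole of $H^*(K_{n-1}(A),\Z)$. We also determine the integral cohomology groups of the generalized Kummer sixfold.
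\end{abstract}

\section{Introduction}

Beauville \cite{Be} constructed two infinite series of irreducible holomorphic symplectic manifolds: Hilbert schemes of points on K3 surfaces, and generalized Kummer varieties. For Hilbert schemes, integral cohomology is accessible through the work of Markman \cite{Ma}, Qin--Wang \cite{QW} and Totaro \cite{To}. Much less is known for the second series.

Let $A$ be an abelian surface, and let $\theta:K_{n-1}(A)\hookrightarrow A\hilb n$ be the fiber over $0$ of the summation map. The rational cohomology of $K_{n-1}(A)$ was computed by G\"ottsche and Soergel \cite{GS}. The integral lattice is classical for $n=2$ \cite{Ni}. For $n=3$ it was found by Kapfer and Menet \cite{KM,KMe}, building on Hassett--Tschinkel \cite{HT} and partly by computer. They showed that $\theta^*$ is surjective except in degree $4$, and they described $H^4$ by means of two glue groups, $(\Z/3)^{31}$ and $\Z/27\oplus(\Z/3)^{19}$. For $n\geq4$, Hartlieb and Verni \cite{HV} bounded the torsion of $H^3$, and Fu, Huang and Li \cite[Theorem A.1]{FHL} excluded $p$-torsion for $p>n$. We know of no description of the full lattice in the literature for any $n\geq 4$.

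We prove three main theorems. The first extends the description of \cite{KM} from $3$ to every prime $p$. For $\tau\in A[p]$, let $W_\tau\subset K_{p-1}(A)$ be the Brian\c con variety of subschemes supported at $\tau$. Let $\Pi'$ be the lattice spanned by the classes $W_\tau-W_0$, and $\Pi'^{sat}$ its saturation. If $A$ is deformed to a product $E\times E'$ of elliptic curves, the divisors of degree $p$ and sum $0$ on $E\times 0$ form a Lagrangian $\PP^{p-1}$. We denote its class by $P_{v,w}$, where $(v,w)$ is an oriented basis of $H_1(E,\Z)$.

\begin{theorem}\label{thmPrime}
Let $p$ be a prime, $M=H^{2p-2}(K_{p-1}(A),\Z)$ and $r=p(2p^2+1)/3$.
\begin{itemize}
\item[(i)] The group $H^*(K_{p-1}(A),\Z)$ is free, and it is generated by $\im\theta^*$, the $W_\tau$ and the translates of the $P_{v,w}$ under $A[p]$. The map $\theta^*$ is surjective outside degree $2p-2$, and in that degree its image is the invariant lattice $M^{A[p]}$.
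\item[(ii)] We have $\Pi'^{sat}/\Pi'\cong(\Z/p)^{(p^4-r)/2}$. This group is generated by the classes
$\frac1p\sum_{\tau\in Q}(W_\tau-W_{\tau+\tau'})$, where $Q\subset A[p]$ is an affine plane and $\tau'\in A[p]$.
\item[(iii)] The classes $W_0$ and $P_{v,w}$ generate the group
$$\frac{M}{M^{A[p]}\oplus\Pi'^{sat}}\cong\Z/p^3\oplus(\Z/p)^{r}.$$
\end{itemize}
\end{theorem}

Explicit generators of $\im\theta^*$ are provided by Proposition \ref{basis}. For $p=3$ we recover the numbers $31$, $27$ and $19$ without a computer. The other two main theorems hold for all $n$.

\begin{theorem}\label{thmTheta}
Let $n\geq2$ and let $p$ be its smallest prime factor. Put $d=2n-2n/p$ and $d'=4n-4-d$.
\begin{itemize}
\item[(i)] The map $\theta^*:H^i(A\hilb n,\Z)\to H^i(K_{n-1}(A),\Z)$ is surjective if and only if $i<d$, $i=d+1$ or $i>d'$.
\item[(ii)] In degrees $d$ and $d'$, the cohomology of $K_{n-1}(A)$ is torsion free and $\im\theta^*$ is the lattice of $A[n]$-invariants. Adding $n/p-1$ Brian\c con varieties of length $p$ induces an isomorphism from $M/M^{A[p]}$ onto the cokernel of $\theta^*$ in degree $d'$.
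\end{itemize}
\end{theorem}

\begin{theorem}\label{thmModel}
For every $n\geq1$ there is an $A[n]$-equivariant isomorphism
$$H^*(K_{n-1}(A),\Z)\cong H^*(\mathcal K_n),$$
where $\mathcal K_n$ is the finite complex of free $\Z[t_1^{\pm1},\dots,t_4^{\pm1}]$-modules built from symmetric functions in Definition \ref{defModel}. The specialization $t_j=1$ computes $H^{*+4}(A\hilb n,\Z)$ and the map $\theta_*$.
\end{theorem}

Theorem \ref{thmModel} is an integral form of the G\"ottsche--Soergel formula, and it includes the torsion. For composite $n$ we do not extract from it a closed formula for the groups between degrees $d$ and $d'$. In the first composite case, the proof of Theorem \ref{thmTheta} leads to the complete answer.

\begin{theorem}\label{thmSix}
We have $H^6(K_3(A),\Z)\cong\Z^{458}\oplus\Z/2$ and $H^7(K_3(A),\Z)\cong\Z^{56}\oplus\Z/2$. All other integral cohomology groups of $K_3(A)$ are free.
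\end{theorem}

We view $K_{n-1}(A)$, up to homotopy, as the universal cover of $A\hilb n$. Section \ref{secCorr} lifts the Nakajima correspondences to this cover. Section \ref{secHilb} gives an integral basis for $A\hilb n$, and Section \ref{secExt} studies the action of $H^1$ on it modulo a prime. In Section \ref{secSplit} we deduce a splitting of the chain complex of $K_{n-1}(A)$. Theorems \ref{thmPrime}, \ref{thmTheta} and \ref{thmSix} follow in Sections \ref{secPrime}, \ref{secTheta} and \ref{secSix}. Section \ref{secModel} proves Theorem \ref{thmModel}, using only Sections \ref{secCorr} and \ref{secHilb}.

\section{Nakajima correspondences over a torus}\label{secCorr}

\begin{notation}
Write $A=\C^2/L$, so that $H_j(A,\Z)=\bigwedge^jL$. Fix an oriented basis $\epsilon_1,\dots,\epsilon_4$ of $L$. Let $R=\Z[L]=\Z[t_1^{\pm1},\dots,t_4^{\pm1}]$, let $u_j=t_j-1$ and $I=(u_1,\dots,u_4)$, and put $R_i=\Z[L/iL]$. We mostly work in homology. The shift $[j]$ raises homological degrees by $j$, and tensor products of complexes of $R$-modules are derived and taken over $R$.
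\end{notation}

The complex structures on $L\otimes\R$ with the given orientation form a simply connected manifold. We identify the homology groups of the corresponding Hilbert schemes (Douady spaces) and Kummer varieties by parallel transport. So whenever $(v,w)$ is part of a basis of $L$, we may assume that $A=E\times E'$ with $[E]=v\wedge w$.

\subsection{Weighted products}

A \emph{weighted product} is a variety $Y=\prod_sA\hilb{n_s}$ together with positive integers $i_s$, its weights. Put $n=\sum i_sn_s$. There is a map $\rho_Y:Y\to\Sym^nA$ sending $(\xi_s)$ to the cycle $\sum i_s\xi_s$, and hence a summation map $Y\to A$. Let $C(Y)$ be the chain complex of the covering $Y\times_A\C^2$. It is a perfect complex of $R$-modules, and
$$C(Y\times Y')=C(Y)\otimes C(Y'),\qquad H_*(C(Y)\otimes\Z)=H_*(Y,\Z).$$
For $Y=A$ with weight $i$ we get $C(Y)=R_i$. For $Y=A\hilb n$ with weight $1$ we write $C_n=C(Y)$. In this case the covering is $K_{n-1}(A)\times\C^2$, so
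$$H_*(C_n)=H_*(K_{n-1}(A),\Z),$$
and $L$ acts through the translation group $L/nL\cong A[n]$.

A Borel--Moore class on $Y\times_{\Sym^nA}Y'$ defines a morphism between shifts of $R\rho_{Y*}\Z$ and $R\rho_{Y'*}\Z$, compatibly with composition \cite[\S8.6]{CG} and with products. Let $\mathcal R$ be the local system with fiber $R$, pulled back from $A$. Tensoring with $\mathcal R$ and taking derived global sections, we obtain a morphism between shifts of $C(Y)$ and $C(Y')$ in the derived category of $R$-modules.

The punctual Hilbert scheme of length $m$ is irreducible of dimension $m-1$ \cite{Br}. Hence the fiber of $\rho_Y$ over a cycle with $l$ distinct points has dimension at most $\frac12\dim Y-l$. The inequality is strict outside the open set $Y^\circ$ where the $\xi_s$ have disjoint supports. So the fiber product has dimension at most $\frac12(\dim Y+\dim Y')$. We call its cycles of this dimension \emph{correspondences}. They are stable under composition, and they are determined by their restriction to $Y^\circ\times Y'^\circ$.

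Let $\kappa_Y$ be the closure of the part of $Y\times_{\Sym^nA}A\hilb n$ on which the $\sum n_s$ points are distinct. This correspondence and its transpose give morphisms
$$\kappa_Y:C(Y)[2n-\dim Y]\to C_n,\qquad \kappa_Y^t:C_n\to C(Y)[2n-\dim Y].$$
For $A\hilb a\times A\hilb b$ with weights $1$ we denote them by $\mu$ and $\Delta$. Where the supports are disjoint, $\mu$ is the graph of the union map, which is \'etale. It follows that $\mu\circ(\kappa_Y\otimes\kappa_{Y'})=\kappa_{Y\times Y'}$. For a partition $\lambda$ of length $l(\lambda)$, we write $\kappa_\lambda$ when $Y=A^{l(\lambda)}$ has the weights $\lambda_s$.

\subsection{Recollections on rational cohomology}

The $\kappa_\lambda$ induce an isomorphism of complexes of sheaves on $\Sym^nA$ \cite{GS,dCM}:
\begin{equation}\label{decomp}
\bigoplus_{\lambda\vdash n}\big(\rho_{\lambda*}\Q_{A^{l(\lambda)}}[2l(\lambda)]\big)_{\Aut\lambda}\cong R\rho_*\Q_{A\hilb n}[2n].
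\end{equation}

The group $\HH=\bigoplus_n\HH_n$, where $\HH_n=H_*(A\hilb n,\Z)$, is torsion free \cite{Ma,To}. We give it the product $\mu$ and call $n$ the \emph{weight}. For $\gamma\in H_j(A)$, put $\q_i(\gamma)=\kappa_{(i)}(\gamma)$, a class of weight $i$ and degree $j+2i-2$. By (\ref{decomp}), $\HH\otimes\Q$ is the free supercommutative algebra on the $\q_i(\gamma)$, where $\gamma$ runs through a basis. Its monomials form Nakajima's basis. The intersection number of two monomials is the sum over all matchings of their factors, with Koszul signs, of the products of the numbers
\begin{equation}\label{pairing}
(\q_i(\gamma),\q_j(\gamma'))=(-1)^{i-1}\,i\,\delta_{ij}\;\gamma\cdot\gamma' ;
\end{equation}
see \cite{Na,ES2}. We put $x_i=\q_i(\mathrm{pt})$.

Let $\alpha_1,\dots,\alpha_4$ be the basis of $H^1(A,\Z)$ dual to $(\epsilon_j)$. These classes act on $H_*(A)$ by contraction, and on $\HH$ by pullback and cap product. Since correspondences commute with the summation maps, the $\alpha_j$ are odd derivations of $\HH$, with
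\begin{equation}\label{alpha}
\alpha_j\,\q_i(\gamma)=i\,\q_i(\alpha_j\gamma).
\end{equation}
Put $\omega=\alpha_1\alpha_2\alpha_3\alpha_4$. Under Poincar\'e duality, $\theta_*\theta^*=\pm\omega$. Since $A\hilb n=(K_{n-1}(A)\times A)/A[n]$, the image of $\theta^*$ is $A[n]$-invariant, and $\theta_*$ is injective on rational invariant classes.

By (\ref{decomp}), $C_n$ is rationally the sum of the complexes $(\bigotimes_sR_{\lambda_s}[2\lambda_s-2])_{\Aut\lambda}$. Localize at a complex character $\chi$ of $L$ of order $g\mid n$. Then $R_i$ becomes the residue field if $g\mid i$, and zero otherwise. This gives the G\"ottsche--Soergel formula in the form
\begin{equation}\label{chars}
H_i(K_{n-1}(A),\C)_\chi\cong H_{i-2n+2n/g}(K_{n/g-1}(A),\C)^{A[n/g]}.
\end{equation}
In the lowest degree $2n-2n/g$, this space is a line, and it lies in the image of $\kappa_{(g,\dots,g)}$.

\section{Integral cohomology of Hilbert schemes of a torus}\label{secHilb}

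Define elements $e_i(b)$ by the formula that expresses the elementary symmetric functions in terms of power sums:
\begin{equation}\label{elem}
\sum_{i\geq0}e_i(b)z^i=\exp\Big(\sum_{i\geq1}(-1)^{i-1}\q_i(b)\frac{z^i}{i}\Big).
\end{equation}
The next statement adapts the basis of Qin and Wang \cite{QW} to a surface with odd cohomology. Its weight $2$ part corresponds to the basis in \cite[Section 4]{KM}.

\begin{proposition}\label{basis}
Let $a$, $b$, $c$ run through the standard bases of $L$, $\bigwedge^2L$, $\bigwedge^3L$, and let $i\geq1$. The ring $\HH$ is the tensor product of
\begin{itemize}
\item the polynomial ring on the $x_i$ and the $e_i(b)$,
\item the exterior algebra on the $\q_i(a)$ and the $\q_i(c)/i$,
\item the divided power algebra on the $\q_i([A])/i$.
\end{itemize}
\end{proposition}

\begin{proof}
We first check integrality. It is clear for $x_i$ and $\q_i(a)$, and for the divided powers it is \cite[Lemma 3.6]{QW}. If $A=E\times E'$ and $b=[E]$, then $e_i(b)$ is the class of $\Sym^iE$, by \cite[Theorem 9.14]{Na}.

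Now let $c=[E]\times\sigma$ with $\sigma\in H_1(E',\Z)$. The varieties $\Sym^i(E\times\{s\})$, for $s\in E'$, form a cycle $Z$ of dimension $i+1$ in $E'\times A\hilb i$. The class $\kappa_\lambda^t\circ Z$ has dimension $l(\lambda)+1$, and it is supported on the irreducible variety $E'\times E^{l(\lambda)}$ of that dimension. So it is a multiple of the fundamental class. By (\ref{pairing}), the identity of $\HH_i\otimes\Q$ is a linear combination of the $\kappa_\lambda\kappa_\lambda^t$. Hence there are rational numbers $r_\lambda$ such that
$$Z_*(\gamma)=\sum_\lambda r_\lambda\,\kappa_\lambda\big([E^{l(\lambda)}]\times\delta_*\gamma\big)\qquad\text{for all }\gamma\in H_*(E'),$$
where $\delta:E'\to E'^{\,l(\lambda)}$ is the diagonal. For $\gamma=\mathrm{pt}$, this class is $e_i(b)$. For $\gamma=\sigma$, it is therefore the image of $e_i(b)$ under the derivation $\q_j(b)\mapsto\q_j(c)$:
$$Z_*(\sigma)=\sum_{j=1}^i(-1)^{j-1}e_{i-j}(b)\,\frac{\q_j(c)}{j}.$$
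By induction on $i$, the class $\q_i(c)/i$ is integral.

So the stated ring is a sublattice of full rank in each weight, and it suffices to show that it is unimodular. By (\ref{pairing}), the powers of $x_i$ are dual, up to sign, to the divided powers of $\q_i([A])/i$. Likewise the $\q_i(a)$ are dual to the $\q_i(c)/i$. The six classes $b$ form three hyperbolic pairs $(b,b')$. The rings $\Z[e_i(b)]$ and $\Z[e_i(b')]$ are copies of the ring of symmetric functions. Up to sign and the standard involution, the pairing between them is the Hall pairing, which is perfect.
\end{proof}

The \emph{length} of a monomial in the $\q_i(\gamma)$ is its number of factors. Filter $\HH$ increasingly by length. The operators $\alpha_j$ preserve this filtration. The monomial symmetric function attached to $(1^{m_1}2^{m_2}\cdots)$ equals $\prod\q_i(b)^{m_i}/m_i!$ plus shorter terms. Hence, writing $\Gamma$ for divided power algebras,
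\begin{equation}\label{graded}
\operatorname{gr}\HH=\bigotimes_{i\geq1}D^{(i)},\qquad
D^{(i)}=\Z[x_i]\otimes{\textstyle\bigwedge}(\q_i(a))\otimes\Gamma(\q_i(b))\otimes{\textstyle\bigwedge}(\q_i(c)/i)\otimes\Gamma(\q_i([A])/i).
\end{equation}

\section{The action of $H^1$ modulo a prime}\label{secExt}

In this section $p$ is any prime. Let $\Lambda$ be the exterior algebra over $\F_p$ on $\alpha_1,\dots,\alpha_4$, each of degree $-1$. All $\Lambda$-modules are graded and finite dimensional. The $\alpha_j$ act on tensor products as derivations.

\begin{definition}
A $\Lambda$-module $X$ is \emph{free below $d$} if it is the direct sum of a free module and a module concentrated in degrees $\geq d$. We put $T_i(X)=\Soc(X)_i/\omega X_{i+4}$, where $\Soc X$ is the common kernel of the $\alpha_j$.
\end{definition}

Free $\Lambda$-modules are injective, so $X$ is the sum of a free module and a module $X'$ with $\omega X'=0$. Then $T_i(X)=\Soc(X')_i$. Thus $X$ is free below $d$ if and only if $T_i(X)=0$ for all $i<d$, and in that case $T_d(X)=X'_d$. The functors $T_i$ are half exact, so being free below $d$ is stable under extensions. If $X_1$ and $X_2$ are free below $d_1$ and $d_2$, then $X_1\otimes X_2$ is free below $d_1+d_2$.

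Put $H_j=H_j(A,\F_p)$, and let $D_m$ be the part of length $m$ of
$$\Sym(H_0)\otimes{\textstyle\bigwedge}(H_1)\otimes\Gamma(H_2)\otimes{\textstyle\bigwedge}(H_3)\otimes\Gamma(H_4).$$

\begin{lemma}\label{Dm}
The module $D_m$ is free below $2m-2$. If $p\nmid m$, it is free.
\end{lemma}

\begin{proof}
The map $D_m\to D_1\otimes D_{m-1}$, $y\mapsto\sum_\gamma\gamma\otimes\partial y/\partial\gamma$, is $\Lambda$-linear, and its composition with the product is multiplication by $m$. Since $D_1$ is free, this proves the second assertion.

For the first we use the Bernstein--Gelfand--Gelfand construction \cite{BGG}. Work on $\PP^3$ over $\F_p$, with coordinates $z_1,\dots,z_4$. Let $\mathcal L(X)$ be the complex with $X_j\otimes\mathcal O(-j)$ in homological degree $j$ and differential $\sum z_j\alpha_j$. In the hypercohomology spectral sequence of $\mathcal L(X)(i)$, the only $E_2$ term of homological degree $i$ is $\Soc(X)_i$. It receives a single differential, from $(X/\sum\alpha_jX)_{i+4}$. This differential is natural in $X$, and it is bijective when $X$ is free, since then $\mathcal L(X)$ is exact. So it is a nonzero multiple of $\omega$, and
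$$T_i(X)=H^{-i}(\PP^3,\mathcal L(X)(i)).$$

The complex $\mathcal C=\mathcal L(D_1)$ is the exact Koszul complex. Let $\mathcal Z=\ker(\mathcal C_2\to\mathcal C_1)$. Since $\mathcal C$ splits locally, the algebra $\bigoplus_m\mathcal L(D_m)$ is locally the tensor product of its subalgebra
$$\Gamma(\mathcal Z)\otimes{\textstyle\bigwedge}(\mathcal C_3)\otimes\Gamma(\mathcal C_4)$$
with algebras of the form $\Sym(y)\otimes\bigwedge(y')$ or $\bigwedge(y)\otimes\Gamma(y')$, where $y'\mapsto y$. These last algebras are acyclic in positive length. So $\mathcal L(D_m)$ is quasi-isomorphic to a complex in degrees $\geq2m$ with lowest term $\Gamma^m\mathcal Z$. It follows that $T_i(D_m)=0$ for $i<2m-3$, and that $T_{2m-3}(D_m)$ is a quotient of
$$H^3\big(\PP^3,(\Gamma^m\mathcal Z)(2m-3)\big)=H^0\big(\PP^3,\Sym^m(\mathcal Z(2)^\vee)\otimes\mathcal O(-1)\big)^\vee .$$
A point of $\PP^3$ is a hyperplane $U\subset H_1$, and the fiber of $\mathcal Z(2)$ there is $\bigwedge^2U$. Hence the last space of sections is that of $\mathcal O_{\mathrm{Gr}(2,4)}(m)\boxtimes\mathcal O_{\PP^3}(-1)$ on the variety of flags consisting of a plane inside a hyperplane. This line bundle has degree $-1$ on the fibers over $\mathrm{Gr}(2,4)$, so it has no sections.
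\end{proof}

\begin{proposition}\label{freebelow}
Let $\Hb=\HH/p\HH$. If $p\nmid n$, then $\Hb_n$ is free. If $n=kp$ with $k\geq1$, then $\Hb_n$ is free below $2n-2k$, and $\Hb_n/x_p^{k-1}\Hb_p$ is free below $2n-2k+1$.
\end{proposition}

\begin{proof}
By (\ref{graded}), $\operatorname{gr}\Hb_n$ is the sum of the reductions modulo $p$ of the modules $\bigotimes_iD^{(i)}_{m_i}$, where $\sum im_i=n$. If $p\nmid i$, rescaling the generators identifies the factor $D^{(i)}_m/p$ with $D_m[(2i-2)m]$. So the summand is free as soon as some $im_i$ is prime to $p$. This always happens if $p\nmid n$.

For the remaining summands, put $d(j)=2j-2j/p$, an additive function of the weight $j$.
\begin{itemize}
\item If $p\nmid i$ and $m$ is a positive multiple of $p$, the factor $D^{(i)}_m/p$ is free below $2im-2\geq d(im)$. Equality holds only for $(i,m)=(1,p)$.
\item If $p\mid i$, the generators of $D^{(i)}$ have degree at least $d(i)$. Equality holds only for $x_p$.
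\end{itemize}
Hence $\Hb_n$ is free below $d(n)$. The graded ring of $\Hb/x_p\Hb$ is obtained by omitting $x_p$. So for $j\geq2$, the weight $jp$ part of $\Hb/x_p\Hb$ is free below $d(jp)+1$. Finally, $\Hb_n/x_p^{k-1}\Hb_p$ is an iterated extension of these parts, for $2\leq j\leq k$, shifted by $d(n-jp)$.
\end{proof}

\section{Splitting the chain complex of a generalized Kummer variety}\label{secSplit}

We still fix an arbitrary prime $p$. Let $O$ be the localization of $\Z_p[L]$ at $\fm=(p,I)$, and write $C^0=C\otimes O$. The group $H_*(K_{n-1}(A),\Z_p)$ is the direct sum of its localizations at the maximal ideals of $\Z_p[L]$ containing $p$. Its localization at $\fm$ is $H_*(C_n^0)$. We call a complex \emph{elementary} if it is a finite direct sum of shifts of the module $\Z_p=O/IO$.

For a perfect complex $C$ over $O$, the algebra $\Ext^*_O(\Z_p,\Z_p)=H^*(A,\Z_p)$ acts naturally on $H_*(C\otimes\Z_p)$. For $C=C(Y)^0$ this is the cap product.

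\begin{lemma}\label{split}
Let $C$ be a perfect complex over $O$ such that $H_*(C\otimes\Z_p)$ is torsion free, and put $X=H_*(C\otimes\F_p)$. Every free submodule of $X$ is of the form $H_*(G\otimes\F_p)$, for an elementary direct summand $G$ of $C$. In particular, if $X$ is free below $d$, then $C\cong G\oplus C'$ with $G$ elementary and $H_i(C')=0$ for $i<d$.
\end{lemma}

\begin{proof}
The self-duality of the Koszul resolution of $\Z_p$ gives a natural isomorphism
\begin{equation}\label{koszul}
\Hom(\Z_p[i],C)\cong H_{i+4}(C\otimes\Z_p).
\end{equation}
By naturality, the morphism attached to a class $z$ sends the top class of $H_*(\Z_p[i]\otimes\Z_p)$ to $\pm z$. So it sends the bottom class to $\pm\omega z$.

Lift a homogeneous basis of the free submodule to classes $z_s\in H_*(C\otimes\Z_p)$. They define a morphism $G\to C$ with $G$ elementary. The $\omega z_s$ are part of a $\Z_p$-basis of $H_*(C\otimes\Z_p)$, and dual linear forms define a morphism $C\to G$. The composition $G\to C\to G$ is bijective on homology, so $G$ is a direct summand. The last assertion follows from Nakayama's lemma.
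\end{proof}

\subsection{The other maximal ideals}

The next lemma is an instance of the use of intersection forms in the modular decomposition theorem, as in \cite{JMW}.

\begin{lemma}\label{retract}
With coefficients in $\Z_p$, the complex $C_n$ is a direct summand of a finite sum of complexes $C(Y)[2n-\dim Y]$, where $Y=\prod A\hilb{n_s}$ has total weight $\sum i_sn_s=n$, every $n_s\geq1$ is a power of $p$, and every $i_s$ is prime to $p$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the $\Z_p$-algebra of correspondences from $A\hilb n$ to itself. It has a basis $(Z_\lambda)$, with one component over each stratum of $\Sym^nA$. It acts on the top cohomology of the fiber over a point of the stratum $\lambda$, which gives a homomorphism $\varphi_\lambda:\mathcal A\to\Z_p$. For reasons of support, $\varphi_\lambda(Z_\nu)=0$ unless $\lambda=\nu$ or $l(\lambda)<l(\nu)$. Moreover $\varphi_\lambda(Z_\lambda)=\pm\prod\lambda_s$ by \cite{ES2}. So the $\varphi_\lambda$ embed $\mathcal A$ into a product of copies of $\Z_p$. Hence $\mathcal A$ is a product of commutative local rings.

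It suffices to show that the elements $\kappa_Y\kappa_Y^t$, for $Y$ as in the statement, generate the unit ideal. Let $e=\sum c_\nu Z_\nu$ be a primitive idempotent, and choose $\lambda$ of maximal length with $c_\lambda\neq0$. Then $\varphi_\lambda(e)=\pm c_\lambda\prod\lambda_s$ is nonzero, hence equal to $1$. So all parts of $\lambda=(1^{m_1}2^{m_2}\cdots)$ are prime to $p$.

Write each $m_i$ as a sum of powers of $p$, using each power fewer than $p$ times. Let $Y$ be the product of the corresponding Hilbert schemes, with weights $i$. Over the stratum $\lambda$, the map $\rho_Y$ is a covering of degree $N=\prod m_i!/\prod n_s!$, which is prime to $p$. Hence $\varphi_\lambda(\kappa_Y\kappa_Y^t)=\pm N\prod\lambda_s$ is a unit, and $e\kappa_Y\kappa_Y^t$ is a unit of the local ring $e\mathcal A$.
\end{proof}

\begin{lemma}\label{other}
Let $\mathfrak n\neq\fm$ be a maximal ideal of $\Z_p[L]$ containing $p$. Then $H_i(K_{n-1}(A),\Z_p)_{\mathfrak n}$ is torsion free if $p\nmid n$ or if $i\leq2n-2n/p$.
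\end{lemma}

\begin{proof}
After a finite unramified extension of $\Z_p$, the ideal corresponds to a nontrivial character $\chi$ of $L$ of order prime to $p$. It suffices to treat a complex $C(Y)[2n-\dim Y]$ from Lemma \ref{retract}.

The $s$-th tensor factor of $C(Y)$ is the base change of $C_{n_s}$ along $t\mapsto t^{i_s}$, and $i_sn_sL$ acts trivially on its homology. So the localization of $C(Y)$ at $\chi$ vanishes unless $\chi^{i_s}=1$ for all $s$. In that case all $i_s$ are at least $2$, and $C(Y)$ is isomorphic to its twist by the automorphism $t\mapsto\chi(t)t$. We may therefore replace the localization at $\chi$ by $C(Y)^0$.

We have $H_*(Y,\F_p)\cong\bigotimes\Hb_{n_s}$ as $\Lambda$-modules, and we apply Proposition \ref{freebelow} and Lemma \ref{split}. If some $n_s$ equals $1$, as is the case when $p\nmid n$, then $C(Y)^0$ is elementary. Otherwise the homology of $C(Y)^0[2n-\dim Y]$ is torsion free in degrees less than $2n-2\sum n_s/p$, and $\sum n_s<n$.
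\end{proof}

\subsection{The localization at $\fm$}

From now on we put $h=p-1$ and $M_p=H_{2h}(K_{p-1}(A),\Z_p)$. Let $n=kp$, and let $Y=A^{k-1}\times A\hilb p$ have the weights $(p,\dots,p,1)$. Composing $\kappa_Y$ with the maps $R\to R_p$ in the first $k-1$ factors gives a morphism
$$x^{k-1}:C_p[2h(k-1)]\to C_n.$$
It adds $k-1$ Brian\c con varieties of length $p$, and it induces multiplication by $x_p^{k-1}$ on $\HH$.

\begin{proposition}\label{structure}
If $p\nmid n$, then $C_n^0$ is elementary. If $n=kp$, then
$$C_n^0\cong G\oplus M_p[2hk]\oplus C',$$
where $G$ is elementary and $H_i(C')=0$ for $i\leq2hk=2n-2k$. The module $M_p$ is torsion free and is embedded by $x^{k-1}$. For $k=1$ one can take $C'=0$.
\end{proposition}

\begin{proof}
The first assertion follows from Proposition \ref{freebelow} and Lemma \ref{split}.

For $n=p$, the same results give an elementary summand $G^-$ which carries exactly the homology in degrees $<2h$. By Poincar\'e duality on $K_{p-1}(A)$, all the homology of $C_p^0$ is then torsion free. Poincar\'e duality on $A\hilb p$ identifies $C_p^0$ with $R\Hom_O(C_p^0,O)[4p]$, up to the involution $t\mapsto t^{-1}$. So the dual of $G^-$ gives an elementary summand $G^+$, which by a comparison of ranks carries exactly the homology in degrees $>2h$. The composition $G^-\oplus G^+\to C_p^0\to G^-\oplus G^+$ is bijective on homology. Hence $C_p^0\cong G^-\oplus G^+\oplus M_p[2h]$.

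Now let $k\geq2$. By Proposition \ref{freebelow}, the module $\Hb_n/x_p^{k-1}\Hb_p$ is the sum of a free module and a module $X'$ in degrees $>2hk$ with $\omega X'=0$. Lift the free summand to $\Hb_n$ and apply Lemma \ref{split}. We get an elementary complex $G_1$ and a morphism
\begin{equation}\label{mapf}
f:G_1\oplus C_p^0[2h(k-1)]\to C_n^0
\end{equation}
which is injective on $H_*(-\otimes\F_p)$, with cokernel $X'$. So the cone of $f$ has no homology in degrees $\leq2hk$.

We claim that $f$ is injective on homology. The homology of the source is torsion free, so this can be checked rationally, one character at a time. On invariants it holds because $f$ is injective on $H_*(-\otimes\Q_p)$. For a nontrivial character of $L/pL$ it follows from (\ref{chars}) and the sentence after it.

Thus the summands of the source in degrees $\leq2hk$ map isomorphically onto the truncation $\tau_{\leq2hk}C_n^0$. They therefore split off from $C_n^0$.
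\end{proof}

\begin{corollary}\label{image}
Let $d$ and $d'$ be as in Theorem \ref{thmTheta}. If $i\leq d+1$ or $i\geq d'$, then $H^i(K_{n-1}(A),\Z)$ is torsion free, and the image of $\theta^*$ in degree $i$ is the lattice of $A[n]$-invariants.
\end{corollary}

\begin{proof}
We argue one prime $\ell$ at a time. If $\ell\mid n$, then $2n-2n/\ell\geq d$. So Lemma \ref{other} and Proposition \ref{structure} show that $H_i(K_{n-1}(A),\Z_\ell)$ is torsion free for $i\leq d$. This gives the first assertion. They also show that $C_n^0$ is the sum of the $H_i(C_n^0)[i]$, for $i\leq d$, and of a complex with homology in degrees $>d$. Invariant classes and invariant linear forms only involve the localization at $\fm$.

For $i\leq d+1$, the map $\theta^*$ sends a morphism $C_n^0\to\Z_\ell[i]$ to the induced linear form on $H_i$. By the decomposition, every invariant form is obtained.

For $i\leq d$, the map $\theta^*$ in degree $4n-4-i$ is Poincar\'e dual to a map $H_{i+4}(A\hilb n)\to H_i(K_{n-1}(A))$. Under (\ref{koszul}), this agrees up to sign with the evaluation $\Hom(\Z_\ell[i],C_n^0)\to H_i(C_n^0)$. Indeed, both maps take invariant values, and both become $\pm\omega$ after applying $\theta_*$. By the decomposition, every invariant class is obtained.
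\end{proof}

\begin{remark}
In these degrees the kernel of $\theta^*$ is $\ker\omega$. By the rational computation in \cite[Section 5]{KM}, this is the saturation of the ideal generated by $H^1(A\hilb n,\Z)$. The saturation is needed, already for $n=3$: by Proposition \ref{basis} and (\ref{alpha}), the class $\q_n(c)$ lies in the ideal and the integral class $\q_n(c)/n$ does not.
\end{remark}

\section{The middle cohomology for a prime number of points}\label{secPrime}

\subsection{Reed--Muller codes}

Let $\fa$ be the augmentation ideal of $\F_p[A[p]]=\F_p[u_1,\dots,u_4]/(u_1^p,\dots,u_4^p)$. Its powers are the Reed--Muller codes, by theorems of Berman and Charpin (see \cite{Ch}). We give the group ring the bilinear form for which the group elements are orthonormal. The following facts are standard in coding theory.

\begin{lemma}\label{codes}
We have $(\fa^{2h})^\perp=\fa^{2h+1}$, $\dim\fa^{2h}/\fa^{2h+1}=r$ and $\dim\fa^{2h+1}=(p^4-r)/2$. The ideal $\fa^{2h}$ is generated by the elements $\sum_{\tau\in Q}\tau$, where $Q$ runs through the planes of $A[p]$.
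\end{lemma}

\begin{proof}
The ideal $\fa^j$ is stable under inversion in the group, so its orthogonal is its annihilator $\fa^{4h+1-j}$. The number of monomials of degree $2h$ is $2(1^2+\dots+h^2)+p^2=r$. Replacing each exponent $a$ by $h-a$ then gives the dimension of $\fa^{2h+1}$.

The sum over the first coordinate plane is $u_1^hu_2^h$. By Nakayama's lemma, it suffices to show that the span $U$ of its $\mathrm{SL}_4(\F_p)$-orbit is all of $\fa^{2h}/\fa^{2h+1}$. The substitution $u_j\mapsto u_j+cu_i$ acts as a polynomial in $c$ of degree at most $p-1$. So its linear coefficient $u_i\,\partial/\partial u_j$ preserves $U$. Up to a nonzero scalar, this operator moves one unit of exponent from $u_j$ to $u_i$, as long as the exponents stay in $[0,h]$. Every monomial of degree $2h$ is reached in this way.
\end{proof}

\subsection{Proof of Theorem \ref{thmPrime}}

For $n=p$ we have $d=d'=2h$, so Corollary \ref{image} covers all degrees. By (\ref{chars}), each nontrivial character of $A[p]$ occurs exactly once in the cohomology, namely in $M$. This proves (i), except for the statement on generators in degree $2h$.

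Consider the equivariant map
$$\beta:M\to\Z[A[p]],\qquad \beta(y)=\sum_\tau(y\cdot W_\tau)\,\tau .$$
By \cite{ES2}, $\beta(W_\tau)=(-1)^hp\,\tau$. So $M\otimes\Q$ is the sum of $\ker\beta\otimes\Q$ and the span of the $W_\tau$. The latter is the regular representation, so $A[p]$ acts trivially on $\ker\beta$. In particular,
\begin{equation}\label{inv}
M^{A[p]}=\beta^{-1}(\Z\nu),\qquad\text{where }\nu=\textstyle\sum_\tau\tau.
\end{equation}

\begin{lemma}\label{planes}
We have $\beta(P_{v,w})=\sum_{\tau\in Q}\tau$, where $Q=E[p]$ is the plane spanned by $v$ and $w$.
\end{lemma}

\begin{proof}
The projective space meets $W_\tau$ only if $\tau\in E[p]$, and then in the single point $p\tau\in\Sym^pE$. Let $(z,y)$ be linear coordinates on $E\times E'$ centered at $\tau$. Near this point, $A\hilb p$ parametrizes the ideals
$$(z^p+s_1z^{p-1}+\dots+s_p,\ \ y-c_0-c_1z-\dots-c_{p-1}z^{p-1}).$$
The two varieties are $\{c=0,\ s_1=0\}$ and $\{s=0,\ c_0=0\}$, so they are transverse in $K_{p-1}(A)$.
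\end{proof}

\begin{proposition}\label{code}
The ideal $J=\beta(M)$ is the preimage of $\fa^{2h}$ in $\Z[A[p]]$. For integers $z_\tau$, the class $\frac1p\sum z_\tau W_\tau$ is integral if and only if $\sum z_\tau\tau$ lies in $\fa^{2h+1}$ modulo $p$.
\end{proposition}

\begin{proof}
The ideal $J$ contains $p$. Let $\bar J$ be its image modulo $p$. Since $M$ is unimodular, the class $\frac1p\sum z_\tau W_\tau$ is integral if and only if $\sum z_\tau\tau$ lies in $\bar J^\perp$ modulo $p$.

Every plane of $A[p]$ is spanned by part of a basis of $L$. So Lemmas \ref{codes} and \ref{planes} give $\bar J\supset\fa^{2h}$. On the other hand, for $y\in M$ the class $u_jy$ lies in the rational span of the $W_\tau$. Hence it equals $\pm\frac1p\sum z_\tau W_\tau$, where $\sum z_\tau\tau=u_j\beta(y)$. It follows that $\fa\bar J\subset\bar J^\perp$, and therefore
$$\fa^{2h+1}\subset\fa\bar J\subset\bar J^\perp\subset(\fa^{2h})^\perp=\fa^{2h+1}.$$
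So $\bar J^\perp=\fa^{2h+1}$ and $\bar J=\fa^{2h}$.
\end{proof}

Thus the images of the $W_\tau$ and of the translates of the $P_{v,w}$ generate $J$. Since $\ker\beta\subset M^{A[p]}$, this completes (i).

Let $I'$ be the augmentation ideal of $\Z[A[p]]$, and let $J_0$ and $J_1$ be the preimages of $\fa^{2h}$ and $\fa^{2h+1}$ in $I'$. By Proposition \ref{code}, $\beta$ maps $\Pi'$ and $\Pi'^{sat}$ isomorphically onto $pI'$ and $J_1$. Hence $\Pi'^{sat}/\Pi'\cong\fa^{2h+1}=\fa\cdot\fa^{2h}$, and Lemma \ref{codes} gives (ii).

Finally, $J=p\Z\oplus J_0$. Moreover $\nu-p^4\in J_1$, because $\nu$ lies in $\fa^{4h}$ modulo $p$. By (\ref{inv}),
$$\frac{M}{M^{A[p]}\oplus\Pi'^{sat}}\cong\frac{J}{\Z\nu+J_1}=\frac{p\Z}{p^4\Z}\oplus\frac{\fa^{2h}}{\fa^{2h+1}}.$$
The first summand is generated by $W_0$, and the second by the classes $P_{v,w}-(-1)^hpW_0$. This proves (iii). \qed

\section{The morphism to the Hilbert scheme}\label{secTheta}

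\subsection{A class which is not invariant}

In degree $d'-1$ the group $A[n]$ acts trivially on rational cohomology, so we need an integral obstruction to the surjectivity of $\theta^*$. Let $n=kp$ with $k\geq2$. Composing $\kappa_{(p,\dots,p)}$ with $R\to R_p$ in all factors but one gives a morphism
$$\xi:R_p[2h(k-1)]\to C_{n-p}.$$
We have $H_1(R_p\otimes M_p)=H_1(pL,M_p)\cong L\otimes_\Z M_p$, and $M_p[2h]$ is a summand of $C_p^0$. For $v\in L$ and $m\in M_p$, let
$$y(v,m)\in H_{2hk+1}(C_n^0)$$
be the image of $v\otimes m$ under $\mu\circ(\xi\otimes\id)$. It depends $R$-linearly on $m$.

\begin{proposition}\label{noninv}
We have $u_3\,y(\epsilon_4,P_{\epsilon_1,\epsilon_2})\neq0$.
\end{proposition}

\begin{proof}
We construct an $R$-linear map which detects this class. Let $\zeta\in H^{2h(k-1)}(A\hilb{n-p},\Z)$ be Poincar\'e dual to $(\q_p([A])/p)^{k-1}/(k-1)!$. It takes the value $\pm1$ on $x_p^{k-1}$. By (\ref{alpha}) and Proposition \ref{basis}, we have $\alpha_j\zeta=p\eta_j$ with $\eta_j$ integral. Since there is no torsion,
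$$\alpha_j\eta_j=0,\qquad\alpha_i\eta_j+\alpha_j\eta_i=0,\qquad\langle\eta_j,\,x_p^{k-2}\q_p(\epsilon_i)\rangle=\pm\delta_{ij}.$$

Let $\bar I$ be the augmentation ideal of $\F_p[L]$. Consider the class $\sum u_j\eta_j$, with coefficients in $\bar I/\bar I^2$. The obstruction to lifting it to the local system $\bar I/\bar I^3$ is $\pm\sum u_iu_j\,\alpha_i\eta_j$, which vanishes. A lift is a morphism
$$\eta:C_{n-p}\to(\bar I/\bar I^3)[2h(k-1)+1].$$
As $pL$ acts trivially on $\bar I/\bar I^3$, the composition $\eta\xi$ belongs to $\Ext^1_R(R_p,\bar I/\bar I^3)\cong\Hom(L,\bar I/\bar I^3)$. It sends $\epsilon_i$ to $\pm u_i$ modulo $\bar I^2$.

By Proposition \ref{code}, projecting to $M_p$ and applying $\beta$ modulo $p$ gives a morphism $\bar\beta:C_p^0\to\fa^{2h}[2h]$. The composition $\bar\beta\kappa_{(p)}$ is a map between modules placed in the same degree. It vanishes because $\beta(W_\tau)=\pm p\tau$. Multiplying the values of $\eta$ and $\bar\beta$, we get
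$$\Phi:C_n^0\xrightarrow{\ \Delta\ }C^0_{n-p}\otimes C^0_p\longrightarrow(\fa^{2h+1}/\fa^{2h+3})[2hk+1].$$

Let $Y=A^{k-1}\times A\hilb p$ have the weights $(p,\dots,p,1)$. The correspondence $\Delta\kappa_Y$ can be computed where the supports are disjoint, and there it is the pullback of $\kappa_Y$ under the \'etale union map. A general subscheme in $\kappa_Y$ consists of $k-1$ punctual pieces of length $p$ and of $p$ reduced points. To split off a part of length $p$, we must take either all the reduced points or one punctual piece. So $\Delta\kappa_Y$ is the sum of $\kappa_{(p,\dots,p)}\otimes\id$ and of $k-1$ tensor products whose second factor is $\kappa_{(p)}$. These last terms are killed by $\eta\otimes\bar\beta$. Hence
$$\Phi(y(v,m))=\pm(\eta\xi)(v)\cdot\bar\beta(m).$$
By Lemma \ref{planes}, we obtain $\Phi(u_3\,y(\epsilon_4,P_{\epsilon_1,\epsilon_2}))=\pm u_1^hu_2^hu_3u_4$, which is nonzero modulo $\fa^{2h+3}$.
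\end{proof}

\subsection{Proof of Theorem \ref{thmTheta}}

Let $p$ be the smallest prime factor of $n=kp$, so that $d=2hk$ and $d'=d+4k-4$. The invariant Betti numbers of $K_{k-1}(A)$ are positive in all degrees from $0$ to $4k-4$, except in degrees $1$ and $4k-5$, where they vanish. In even degrees, this follows from the existence of an invariant K\"ahler class. In odd degrees, it follows from hard Lefschetz, since $b_1=0$ and, for $k\geq3$, $H^3$ is invariant of rank $8$. By (\ref{chars}), the action of $A[n]$ on $H^i(K_{n-1}(A),\Q)$ is therefore nontrivial exactly when $d\leq i\leq d'$ and $i\neq d+1,\,d'-1$. In these degrees $\theta^*$ is not surjective.

If $k\geq2$, Proposition \ref{noninv} shows that the action on $H^{d'-1}(K_{n-1}(A),\Z)\cong H_{d+1}(K_{n-1}(A),\Z)$ is nontrivial as well. So $\theta^*$ is not surjective in degree $d'-1$. In the remaining degrees it is surjective by Corollary \ref{image}. This proves (i).

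The first sentence of (ii) is part of Corollary \ref{image}. It remains to show that $x^{k-1}:M\to H_d(K_{n-1}(A),\Z)$ is bijective modulo invariants. Only characters of order dividing $p$ occur in the target. So over $\Z_p$ the target equals $H_d(C_n^0)$, and the claim follows from Proposition \ref{structure}.

After inverting $p$, we may work with the complements of the invariants, which have rank $p^4-1$. The complement in $M$ is identified with that in $R_p$ by $\tau\mapsto W_\tau$. Let $Y=A\hilb k$ have weight $p$. By \cite{ES2}, the composition
$$R_p\xrightarrow{\ \kappa_{(p,\dots,p)}\ }H_d(C_n)\xrightarrow{\ \kappa_Y^t\ }H_0(C(Y))=R_p$$
is multiplication by $\pm p^k$. So $x^{k-1}$ is split injective on the complements, hence bijective. \qed

\section{The generalized Kummer sixfold}\label{secSix}

We prove Theorem \ref{thmSix}. The Betti numbers are given by \cite{GS}. By Lemma \ref{other} and Proposition \ref{structure}, there is no odd torsion. By Corollary \ref{image}, torsion can only occur in $H^6$ and $H^7$. Both torsion groups are isomorphic to the torsion subgroup $\mathcal T$ of $H=H_5(K_3(A),\Z_2)$. We take $p=k=2$ and put $V=L/2L$ and $X=\Hb_4/x_2\Hb_2$.

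Let $Q$ be the cone of the morphism (\ref{mapf}). We have an exact sequence
$$0\to H_5(G_1)\to H\to H_5(Q)\to0.$$
The group $H_5(Q)/IH_5(Q)=H_5(Q\otimes\Z_2)$ is torsion free, and $H_5(G_1)$ injects into $H/IH$. So $H/IH$ is torsion free. Since $A[4]$ acts trivially on $H\otimes\Q$, we get $\mathcal T=IH$. This group is nonzero by Proposition \ref{noninv}. Moreover, $\theta_*$ induces an isomorphism
\begin{equation}\label{gens}
H/(H_5(G_1)+\fm H)\cong X'_5=T_5(X).
\end{equation}

The line $P_{\epsilon_1,\epsilon_2}$ is a fiber of $\Sym^2E\to E$, so its class in $\HH_2$ is $\pm\alpha_1\alpha_2e_2(\epsilon_1\wedge\epsilon_2)$. Using (\ref{alpha}), we find that modulo $x_2$ and up to sign,
$$\theta_*P_{v,w}=\sigma(v,w):=x_1\q_1(v\wedge w)-\q_1(v)\q_1(w).$$
Hence (\ref{gens}) sends $y(v',P_{v,w})$ to $\q_2(v')\sigma(v,w)$.

\begin{lemma}\label{wedge3}
The map $(v',v,w)\mapsto\q_2(v')\sigma(v,w)$ induces a surjection $\bigwedge^3V\to T_5(X)$.
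\end{lemma}

\begin{proof}
Filter $X$ by length. The pieces of length $1$ and $2$ are sums of modules which are free or lie in degrees $\geq6$. The piece of length $4$ is $D_4$. The piece of length $3$ contains the submodule $\q_2(V)\otimes D_2$, and the quotient is the tensor product of $D_2$ with a module in degrees $\geq4$. So by Lemma \ref{Dm}, there are submodules $X_1\subset X_2\subset X$ such that $X_1$ and $X/X_2$ are free below $6$ and $X_2/X_1=\q_2(V)\otimes D_2$.

By half exactness, $T_5(X_2)$ surjects onto $T_5(X)$ and injects into $V\otimes T_2(D_2)$. The degree $2$ part of $D_2$ is $x_1H_2\oplus\bigwedge^2H_1$. The socle meets $x_1H_2$ trivially, so in degree $2$ it is spanned by the $\sigma(v,w)$. Hence the classes $\q_2(v')\sigma(v,w)$ span $T_5(X)$.

It remains to show that $\q_2(v)\sigma(v,w)\in\omega X$. After a change of basis we may take $(v,w)=(\epsilon_1,\epsilon_2)$. Put $b=\epsilon_1\wedge\epsilon_2$ and $z=e_2(b)\,\q_1(\epsilon_1\wedge\epsilon_3)\,\q_1(b\wedge\epsilon_4)$. In $X$, we compute successively
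$$\alpha_3\alpha_4z=e_2(b)\q_1(\epsilon_1)\q_1(b),\qquad
\alpha_2\alpha_3\alpha_4z=\q_2(\epsilon_1)\q_1(\epsilon_1)\q_1(b),\qquad
\omega z=\q_2(\epsilon_1)\sigma(\epsilon_1,\epsilon_2).$$
This gives the required relation.
\end{proof}

We have $I/\fm I=V$. By (\ref{gens}) and Lemma \ref{wedge3}, multiplication induces a surjection
$$V\otimes{\textstyle\bigwedge^3}V\to\mathcal T/\fm\mathcal T.$$
The class $P_{v,w}$ is invariant under $v$, so this surjection kills $v\otimes(v'\wedge v\wedge w)$. It therefore factors through $\bigwedge^4V$. By Nakayama's lemma, $\mathcal T$ is generated as an $O$-module by $u_3\,y(\epsilon_4,P_{\epsilon_1,\epsilon_2})$.

This generator is killed by $u_1$ and $u_2$. It is also killed by $t_3+1$, since $t_3^2$ acts trivially on $M_2$. Exchanging $(\epsilon_1,\epsilon_2)$ with $(\epsilon_3,\epsilon_4)$, we see that $u_3$ and $u_4$ kill $\mathcal T$ too. So $\fm\mathcal T=0$, and $\mathcal T\cong\Z/2$. \qed

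\section{Proof of Theorem \ref{thmModel}}\label{secModel}

\subsection{The complex $\mathcal K_n$}

Let $N$ be a free $R$-module of finite rank. Consider the commutative algebra over $\Q[L]$ generated by symbols $\q_i(y)$ of weight $i$, for $i\geq1$ and $y\in N$, with the relations
$$\q_i(y+y')=\q_i(y)+\q_i(y'),\qquad\q_i(t_jy)=t_j^i\,\q_i(y).$$
Let $\mathcal F(N)$ be the $R$-subalgebra generated by the elements $e_i(y)$ of (\ref{elem}), and let $\mathcal F_n(N)$ be its part of weight $n$. This is a functor of $N$. If $(y_s)$ is a basis of $N$, then $\mathcal F(N)$ is the polynomial ring over $R$ on the $e_i(y_s)$. In other words, it is a tensor power of the ring of symmetric functions with coefficients in $R$.

For a nonempty subset $S\subset\Z/(n+1)$, let $\tilde S\subset\Z$ be its preimage, and let $N_S$ be the free abelian group on the components of $\R\smallsetminus\tilde S$. Translation by $n+1$ makes it a free $\Z[t^{\pm1}]$-module of rank $|S|$. For $S\subset S'$ there are two natural maps. \emph{Merging}, $N_{S'}\to N_S$, sends an interval to the interval containing it. \emph{Cutting}, $N_S\to N_{S'}$, sends an interval to the sum of its pieces. For a quadruple $\mathbf S=(S_1,\dots,S_4)$ of such subsets, $N_{\mathbf S}=N_{S_1}\otimes_\Z\dots\otimes_\Z N_{S_4}$ is a free $R$-module.

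\begin{definition}\label{defModel}
The complex $\mathcal K_n$ is $\bigoplus_{\mathbf S}\mathcal F_n(N_{\mathbf S})$, where the summand $\mathbf S$ has cohomological degree
$$2n-4-|S_1|-|S_2|+|S_3|+|S_4|.$$
It is the total complex of four differentials. For $j=1,2$, the $j$-th differential is the alternating (\v Cech) sum of the maps induced by removing one element from $S_j$ and merging. For $j=3,4$, it is the alternating sum of the maps induced by adding one element to $S_j$ and cutting.
\end{definition}

Up to powers of the $t_j$, merging acts by the product of symmetric functions and cutting by their coproduct. The construction is in the spirit of factorization homology, and of the description of perverse sheaves on $\Sym^n\C$ by bialgebras due to Kapranov and Schechtman \cite{KS}.

\subsection{Subschemes supported in a box}

For a locally closed subset $\Omega$ of a surface, let $\Omega\hilb m$ be the set of subschemes of length $m$ of the surface with support in $\Omega$. By base change, (\ref{decomp}) identifies $\bigoplus_mH^*_c(\Omega\hilb m,\Q)$ with the free supercommutative algebra on the $\q_i(\gamma)$, for $\gamma$ in a basis of $H_c^*(\Omega,\Q)$. This is compatible with extension by zero from open subsets, with restriction to closed subsets, and with the K\"unneth formula for disjoint unions.

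A \emph{box} is a subset $U\times Z\subset\C\times\C$, where $U$ is an open rectangle and $Z$ is a closed rectangle. Its compactly supported cohomology is generated by one class $b$ of degree $2$.

\begin{lemma}\label{box}
Let $\Omega$ be a box. Then $H^j_c(\Omega\hilb m,\Z)=0$ for $j\neq2m$, and $H^{2m}_c(\Omega\hilb m,\Z)$ is the weight $m$ part of $\Z[e_1(b),e_2(b),\dots]$.
\end{lemma}

\begin{proof}
Center the box at the origin. Dilations of the second coordinate show that $\Omega\hilb m\smallsetminus(U\times0)\hilb m$ is the product of a space with $(0,1]$. Dilations of the first coordinate show that $(\C\times0)\hilb m\smallsetminus(U\times0)\hilb m$ is the product of a space with $[1,\infty)$. Such products have no compactly supported cohomology. So the three spaces $\Omega\hilb m$, $(U\times0)\hilb m$ and $(\C\times0)\hilb m$ have the same compactly supported cohomology. The last one is paved by affine cells of dimension $m$ \cite{ES1}. This proves the vanishing.

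Now embed $U$ in an elliptic curve $E$, and work in $E\times E'$. The group $H_c^{2m}((U\times0)\hilb m,\Z)$ maps isomorphically to $H^{2m}((E\times0)\hilb m,\Z)$, as both are dual to the free group on the irreducible components, which are indexed by partitions. By \cite[Theorem 9.14]{Na}, the classes of these components are the monomial symmetric functions with power sums $\q_i([E])$. The monomials in the $\q_i(b)$ are the restrictions of the Poincar\'e duals of the monomials in the $\q_i([E'])$. We saw in the proof of Proposition \ref{basis} that the pairing between $\Z[e_i([E])]$ and $\Z[e_i([E'])]$ is perfect. The lemma follows.
\end{proof}

\subsection{End of the proof}

After a deformation we may assume that $A=(\R/(n+1)\Z)^4$, where the first two and the last two circles form elliptic curves. For a nonempty $S\subset\Z/(n+1)$, let $U_S$ be the complement of $S$ in the circle, and let $Z_S$ be the complement of its open neighbourhood of radius $\frac14$. The set
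$$\Omega_{\mathbf S}=U_{S_1}\times U_{S_2}\times Z_{S_3}\times Z_{S_4}$$
is a disjoint union of boxes, and $H^2_c(\Omega_{\mathbf S},\mathcal R)=N_{\mathbf S}$. Under this identification, extension by zero is merging and restriction is cutting.

Fix $j$. The $j$-th coordinates of a subscheme of length $n$ avoid the neighbourhood of at least one of the $n+1$ marked points. For $j=1,2$, the conditions that these coordinates lie in $U_{\{s\}}$ therefore define an open cover of $A\hilb n$. For $j=3,4$, the conditions that they lie in $Z_{\{s\}}$ define a closed cover. Take the tensor product of the four Mayer--Vietoris resolutions with $\mathcal R$. We obtain a finite complex of sheaves which is isomorphic to $\mathcal R$ in the derived category. Its terms are the extensions by zero of $\mathcal R|_{\Omega_{\mathbf S}\hilb n}$, in degree $|S_3|+|S_4|-|S_1|-|S_2|$.

Each connected component of $\Omega_{\mathbf S}\hilb n$ is a product of spaces as in Lemma \ref{box}, and lifting the boxes to $\C^2$ trivializes $\mathcal R$ on it. So $H^*_c(\Omega_{\mathbf S}\hilb n,\mathcal R)$ is a free $R$-module, concentrated in degree $2n$.

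The pullback of $\mathcal R$ under multiplication by $i$ on $A$ is its base change along $t_j\mapsto t_j^i$. Hence (\ref{decomp}) gives isomorphisms
$$H_c^{2n}(\Omega_{\mathbf S}\hilb n,\mathcal R)\otimes_\Z\Q\cong\mathcal F_n(N_{\mathbf S})\otimes_\Z\Q,$$
compatible with extension by zero and with restriction. By Lemma \ref{box} and the K\"unneth formula, they identify $H_c^{2n}(\Omega_{\mathbf S}\hilb n,\mathcal R)$ with $\mathcal F_n(N_{\mathbf S})$.

Thus the first page of the hypercohomology spectral sequence has a single row, and this row is $\mathcal K_n$ up to a shift. It follows that $R\Gamma(A\hilb n,\mathcal R)\cong\mathcal K_n[-4]$ in the derived category of $R$-modules. Finally,
$$H^{j+4}(A\hilb n,\mathcal R)=H_c^{j+4}(K_{n-1}(A)\times\C^2,\Z)=H^j(K_{n-1}(A),\Z).$$
The augmentation $\mathcal R\to\Z$ induces the push-forward along the covering, which is $\theta_*$. This proves Theorem \ref{thmModel}. \qed

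\end{document}
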